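# Peierls substitution for magnetic Bloch bands in arbitrary bounded magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund and Teufel proved Peierls substitution for topologically non-trivial Bloch bands in two dimensions when the perturbing vector potential is bounded. They conjectured that their theorem extends to constant magnetic fields. We show that the conjecture is false as stated, and we prove a corrected version for every slowly varying magnetic field that is bounded with all its derivatives. The result holds for all isolated families of bands in dimensions two and three, and for simple bands in every dimension. To all orders, the band Hamiltonian is unitarily equivalent to a Weyl operator on the sections of a fixed vector bundle over the Brillouin torus. The correction is a change of the position variable, determined by the field and the Chern class.

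## 1. Introduction

Let $H_0=\frac12(-i\nabla-A_0)^2+V$ be a periodic magnetic Schrödinger operator on $\mathcal H=L^2(\mathbb R^d)$, and let

$$H^\varepsilon=\tfrac12\big(-i\nabla-A_0(x)-A(\varepsilon x)\big)^2+V(x)+\Phi(\varepsilon x),\qquad B=dA .$$

Peierls substitution asserts that an isolated band $E(k)$ of $H_0$ gives an almost invariant subspace of $H^\varepsilon$, on which $H^\varepsilon$ is unitarily equivalent to an operator with principal part $E(k-A(i\varepsilon\nabla_k))+\Phi(i\varepsilon\nabla_k)$.

**Best previous results.** Write $C_b^\infty$ for the smooth functions that are bounded with all derivatives.

- For trivial Bloch bundles, Panati, Spohn and Teufel [PST] proved this up to $O(\varepsilon^\infty)$ for $A\in C_b^\infty$. De Nittis and Lein [DL] extended it to $B\in C_b^\infty$.
- For non-trivial bundles, Freund and Teufel [FT, Theorem 5.1] proved it for $d=2$ and $A\in C_b^\infty$ with values in a fixed line. This excludes constant fields. They conjectured that the theorem remains true for constant fields [FT, §§1, 7].
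- Cornean, Helffer and Purice [CHP1, CHP2] allow non-trivial bundles, any dimension, and bounded fields without slow variation. They use redundant Parseval frames (see also [CMM]), so the band is embedded in a larger lattice space and is not mapped onto it. Their errors, in an energy window, are $O(\varepsilon^2)$ for the spectrum and $O(\varepsilon)$ for the dynamics.
- Cornean, Peluso and Thorn [CPT] construct almost invariant subspaces to all orders, with Parseval frames, for two-dimensional lattice models in constant fields.

**What is new.**

1. Theorems 1 and 2 give unitary equivalence to all orders, onto a reference space independent of $\varepsilon$ and $B$, for every $B\in C_b^\infty$. There is no growth or gauge condition on $A$, and $d=3$ is included.
2. Theorem 3 gives the leading-order equivalence without slow variation.
3. Theorem 4 shows that the correction we make to the substitution rule is necessary. For a constant field, the uncorrected statement can fail for every choice of unitary map and subprincipal symbol.

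**Origin of the ideas.** The symplectic form used below is that of semiclassical Bloch dynamics [SN, XSN], with the Berry curvature replaced by its mean. Equation (3) is the semiclassical Seiberg–Witten equation [SW], whose relation to Moser's method [Mo] is known [JS]. The fractional-linear renormalization of a constant flux appears in Wilkinson's work on Harper's equation [Wi] and in the Morita equivalence of rotation algebras [Ri]. I also use Nenciu's local gauge phases [Ne], moving metaplectic frames in the spirit of Fedosov [Fe], and an adiabatic recursion as in [PST].

## 2. Setting and results

### 2.1 The bands

Let $\Gamma\subset\mathbb R^d$, $d\ge2$, be a lattice, $\Gamma^*$ its dual, and $\mathbb T^*=\mathbb R^d/\Gamma^*$. We assume:

- $A_0$ is the sum of a linear and a smooth periodic potential, with flux in $2\pi\mathbb Z$ through each 2-face of a cell. Rational fluxes reduce to this case on a sublattice.
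- $V$ is real, periodic and in $L^p_{\rm loc}$, with $p\ge2$ and $p>d/2$.
- $A$ and $\Phi$ are real and smooth, and $B_{jl}=\partial_jA_l-\partial_lA_j$ and $\Phi$ belong to $C_b^\infty$.

Then $H_0$ and $H^\varepsilon$ are essentially self-adjoint on $C_c^\infty$. The magnetic translations $\tau_\gamma$ form a representation of $\Gamma$ commuting with $-i\nabla-A_0$.

The Bloch–Floquet transform (see [FT, §2]) identifies $\mathcal H$ with the $L^2$ sections of a Hilbert bundle over $\mathbb T^*$. It turns $x$ into $i\nabla_k$, $\tau_\gamma$ into $e^{-i\gamma\cdot k}$, and $H_0$ into a family $H_0(k)$ with compact resolvents and fixed domain $\mathcal D_{\rm f}$.

Fix $m$ consecutive eigenvalues that are separated from the rest of the spectrum of $H_0(k)$ for every $k$. Let $P(k)$ be their spectral projection, and $[E_{\min},E_{\max}]$ the smallest interval containing their ranges. The family is *strictly isolated with gap $d_g>0$* if all other bands stay at distance at least $d_g$ from this interval. Its mean Berry curvature is the real antisymmetric matrix

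$$\omega_{jl}=\frac{i}{m|\mathbb T^*|}\int_{\mathbb T^*}\operatorname{tr}P[\partial_jP,\partial_lP]\,dk .$$

### 2.2 The reference space

On $L^2(\mathbb R^d_k;\mathbb C^m)$ put $\hat X=i\nabla_k-\frac12\omega k$ and $\hat z=(\hat k,\hat X)$. Thus $[\hat X_j,\hat k_l]=i\delta_{jl}$ and $[\hat X_j,\hat X_l]=i\omega_{jl}$. For $z=(p,q)\in\mathbb R^{2d}$ set

$$W(z)=e^{i(p\cdot\hat X-(q+\omega p)\cdot\hat k)},\qquad \sigma(z,z')=p\cdot q'-p'\cdot q+p\cdot\omega p' .$$

Then $(W(p,0)u)(k)=e^{ip\cdot\omega k/2}u(k-p)$, and

$$W(z)^*\hat zW(z)=\hat z+z,\qquad W(z)W(z')=e^{i\sigma(z,z')/2}W(z+z').\tag{1}$$

Suppose that matrices $\rho(\gamma^*)\in U(m)$ make $Z_{\gamma^*}=\rho(\gamma^*)W(\gamma^*,0)$ a representation of $\Gamma^*$. Then

$$\mathcal K=\{u\in L^2_{\rm loc}(\mathbb R^d;\mathbb C^m): Z_{\gamma^*}u=u\text{ for all }\gamma^*\}$$

is the space of $L^2$ sections of a bundle $\Xi$ over $\mathbb T^*$. On this bundle $-i\hat X$ is a connection of constant curvature.

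**Hypothesis (H).** One can choose $\rho$ so that $\Xi$ is isomorphic to the Bloch bundle $\operatorname{Ran}P$.

*This is automatic if $d\le3$ or $m=1$.* Indeed, for a basis of $\Gamma^*$ we have $\gamma_j^*\cdot\omega\gamma_l^*=2\pi n_{jl}/m$, where the $n_{jl}$ are integer Chern numbers. We need unitaries with $\rho_j\rho_l=e^{-2\pi in_{jl}/m}\rho_l\rho_j$. If $m=1$, take $\rho_j=1$. If $d\le3$, choose a basis in which only $n_{12}=-n_{21}$ can be non-zero, and use clock and shift matrices. The two bundles then have the same rank and first Chern class, and these data classify bundles in both cases (cf. [Pa]).

We assume (H) throughout. Fix a smooth unitary isomorphism $\phi_0(k):\Xi_k\to\operatorname{Ran}P(k)$ and put

$$E(k)=\phi_0(k)^*H_0(k)\phi_0(k).$$

For $m=1$ this is the band function.

The map $\operatorname{Per}u=\sum_{\gamma^*}Z_{\gamma^*}u$ sends the Schwartz space $\mathcal S$ onto $C^\infty(\Xi)$, and

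$$\langle\operatorname{Per}u,\operatorname{Per}v\rangle_{\mathcal K}=\sum_{\gamma^*}\langle u,Z_{\gamma^*}v\rangle_{L^2(\mathbb R^d)}.\tag{2}$$

Suppose an operator $O$ and its adjoint preserve $\mathcal S$ and commute with $Z$. By (2), the rule $O\operatorname{Per}u=\operatorname{Per}Ou$ defines $O$ on $C^\infty(\Xi)$ and respects products and adjoints. In particular, such unitaries descend to unitaries on $\mathcal K$.

Call a matrix function $g(k,X)$ *equivariant* if $g(k+\gamma^*,X)=\rho(\gamma^*)g(k,X)\rho(\gamma^*)^{-1}$. Let $\mathrm{Sym}$ be the space of equivariant $C_b^\infty$ functions. Let $\operatorname{Op}(g)=g(\hat k,\hat X)$ be the Weyl operator, with kernel

$$(2\pi)^{-d}e^{-ik\cdot\omega k'/2}\int e^{-i(k-k')\cdot X}g\big(\tfrac{k+k'}2,X\big)\,dX .$$

For $g\in\mathrm{Sym}$ it descends to $\Xi$.

More generally, suppose that $g$ is equivariant and each derivative of $g$ is bounded by a power of $\langle X\rangle$. Then $\sum_{\gamma^*}\langle u,\operatorname{Op}(g)Z_{\gamma^*}v\rangle$ converges rapidly, by integration by parts in $X$. This defines $\operatorname{Op}(g)$ as a form on $C^\infty(\Xi)$, which is the limit of the forms obtained by cutting off in $X$.

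For $d=2$ and $m=1$, the rule $f\mapsto\operatorname{Op}(f(k,\varepsilon X))$ is the $\theta$-quantization of [FT], up to a gauge transformation and $O(\varepsilon^\infty)$.

### 2.3 The corrected substitution

**Definition.** A smooth map $a:\mathbb R^d\times[0,\varepsilon_0]\to\mathbb R^d$ is an *admissible potential* for $B$ if the following hold. We suppress $\varepsilon$ in the notation. First,

$$\partial_ja_l-\partial_la_j-\varepsilon\,\partial_ja\cdot\omega\,\partial_la=B_{jl}.\tag{3}$$

Second, the matrix

$$M(r)=\begin{pmatrix}1&\varepsilon Da(r)\\0&1-\varepsilon\omega Da(r)\end{pmatrix}$$

is invertible, and $N(r,w)=M(r)^{-1}M(r+w)$ satisfies

$$|\partial^\nu_{r,w,\varepsilon}N(r,w)|\le c_\nu\langle w\rangle^{1/4}\quad\text{for all }\nu.\tag{4}$$

We use Hadamard's global inverse theorem in the following form. If $Y:\mathbb R^d\to\mathbb R^d$ is smooth and $|DY(y)^{-1}|\le c\langle y\rangle^{1/4}$, then $Y$ is a diffeomorphism. Integrating along the preimage of a segment also gives

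$$\langle y\rangle^{3/4}\le1+c|Y(y)-Y(0)|.\tag{5}$$

Since $M(r)^{-1}=N(r,-r)M(0)^{-1}$, this applies to

$$\psi(r)=r-\varepsilon\omega a(r).$$

Hence $\psi$ is a diffeomorphism, and the derivatives of $\psi^{-1}$ have polynomial growth. For $f\in\mathrm{Sym}$ we define the **corrected Peierls substitution**

$$Q(f)=\operatorname{Op}\Big(f\big(k-a(r),\,r\big)\Big|_{r=\psi^{-1}(\varepsilon X)}\Big).\tag{6}$$

For $\omega=0$ this is the usual rule. Lemma 6 shows that $Q(f)$ is bounded uniformly in $\varepsilon$.

### 2.4 Results

**Theorem 1.** *Every closed two-form $B\in C_b^\infty$ has an admissible potential, for some $\varepsilon_0>0$. If $DA\in C_b^\infty$ and $A$ takes values in a subspace on which $\omega$ vanishes, for instance a line, then $a=A$ is admissible.*

Write $A^\varepsilon(x)=A(\varepsilon x)$. Line integrals are taken along straight segments.

**Theorem 2.** *Let $a$ be admissible. For small $\varepsilon>0$ there are an isometry $J:\mathcal K\to\mathcal H$ with range in the domain of $H^\varepsilon$, and a Hermitian symbol $h\sim\sum_{n\ge0}\varepsilon^nh_n$ in $\mathrm{Sym}$ with*

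$$h_0(k,r)=E(k)+\Phi(r),$$

*such that the following hold.*

*(i) $\|H^\varepsilon J-JQ(h)\|=O(\varepsilon^\infty)$. Consequently the projection $\Pi=JJ^*$ and the unitary $U=J^*:\operatorname{Ran}\Pi\to\mathcal K$ satisfy*

$$\|[H^\varepsilon,\Pi]\|+\|U\Pi H^\varepsilon\Pi U^*-Q(h)\|=O(\varepsilon^\infty),$$
$$\|(e^{-itH^\varepsilon}-U^*e^{-itQ(h)}U)\Pi\|=O(\varepsilon^\infty|t|).$$

*(ii) Let $g\in C_b^\infty(\mathbb R^d)$ and $\beta\in\Gamma$, and let $D_\beta=\exp\big(i\int_{x-\beta}^xA^\varepsilon\big)\tau_\beta$ be the gauge-covariant shift. Then*

$$\|g(\varepsilon x)D_\beta J-JQ\big(g(r)e^{-i\beta\cdot k}\big)\|=O(\varepsilon).$$

*(iii) If the family is strictly isolated and $\|\Phi\|_\infty<d_g/2$, then $\Pi$ is exactly the spectral projection of $H^\varepsilon$ for $\Delta=[E_{\min}-d_g/2,\,E_{\max}+d_g/2]$.*

*(iv) If $\Phi=0$ and $a$ is linear in $r$, then $h$ does not depend on $r$.*

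Under the hypotheses of [FT] we may take $a=A$, which is bounded. Then $\psi^{-1}-\mathrm{id}$ is $O(\varepsilon)$ and has a full expansion in $C_b^\infty$. So $Q(h)$ is a semiclassical operator with principal symbol $E(k-A(r))+\Phi(r)$. This recovers their result, written with the constant-curvature connection as in their Theorem 1.1.

For $d=2$, equation (3) implies $\det D\psi=1-\varepsilon\omega_{12}B_{12}$. This is the change in the density of states predicted by the Středa formula. For a constant field $b=\varepsilon B_{12}$ in a Landau gauge, (6) substitutes into $E(k)$ the field

$$b'=\frac{b}{1-\omega_{12}b}$$

in place of $b$. The same relation between the two fields was found numerically for the Hofstadter model in [FT, §7].

**Theorem 3.** *Let $\tilde H^\varepsilon=\frac12(-i\nabla-A_0-\varepsilon A(x))^2+V$ with $B=dA\in C_b^\infty$, and let $a$ be admissible. For small $\varepsilon$ there is an isometry $J:\mathcal K\to\mathcal H$ with*

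$$\big\|\tilde H^\varepsilon J-J\operatorname{Op}\big(E(k-\varepsilon a(\psi^{-1}(X)))\big)\big\|=O(\varepsilon).$$

*If the family is strictly isolated, the range of $J$ can be taken to be the spectral subspace of $\tilde H^\varepsilon$ for $\Delta$.*

Theorem 3 does not contain the $O(\varepsilon^2)$ spectral estimate of [CHP1, CHP2], nor their more general pseudodifferential Hamiltonians. What it adds is the unitary equivalence with an operator on all of $\mathcal K$.

**Theorem 4.** *Let $d=2$, $\Gamma=\mathbb Z^2$, $\Phi=0$, and*

$$A_0=(-2\pi x_2,0),\qquad V=\eta(\cos2\pi x_1+\cos2\pi x_2),\qquad A(r)=(r_2,0).$$

*For small fixed $\eta>0$ the lowest band $E$ is simple and strictly isolated. There is no real $g\in\mathrm{Sym}$ for which the spectrum of*

$$\mathsf H=\operatorname{Op}\big(E(k-A(\varepsilon X))+\varepsilon g(k,\varepsilon X)\big)\quad\text{on }\mathcal K$$

*lies in an $o(\varepsilon)$-neighbourhood of $\operatorname{spec}H^\varepsilon$ as $\varepsilon\downarrow0$.*

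Suppose [FT, Theorem 5.1] held for this constant field, with its asymptotic expansion in the symbol class. Passing to the $\theta$-quantization changes only lower-order terms [FT, §6.2]. The real part of the subprincipal symbol would then be such a $g$. So Theorem 4 disproves the conjecture.

## 3. Proof of Theorem 1

The last assertion is immediate. The quadratic term in (3) vanishes, and $M^{\pm1}\in C_b^\infty$ for small $\varepsilon_0$.

For general $B$ we allow $Da$ to grow, since bounded densities need not be Jacobians of bi-Lipschitz maps [BK, Mc]. We run Moser's argument along a path that smooths $B$ on larger and larger scales, and then take a normalized limit.

**Linear algebra.** Let $\mathcal G$ be the group of invertible linear maps of $\mathbb R^{2d}$ that fix every vector $(p,0)$ and preserve the function $q+\omega p$. Its elements are the invertible matrices

$$M[C]=\begin{pmatrix}1&C\\0&1-\omega C\end{pmatrix}.$$

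For an antisymmetric matrix $b$ write $\sigma_b(z,z')=\sigma(z,z')+q\cdot bq'$. Expanding the definition gives the pullback

$$M[C]^*\sigma=\sigma_{C^T-C-C^T\omega C}.$$

Thus, for $\varepsilon>0$, equation (3) says

$$M(r)^*\sigma=\sigma_{\varepsilon B(r)}.\tag{7}$$

By the inverse function theorem, $-2C+C\omega C=\varepsilon B(r)$ has a unique small antisymmetric solution $C$ when $\varepsilon_0$ is small. Put $L(r)=M[C]$. Then

$$L(r)^*\sigma=\sigma_{\varepsilon B(r)},\qquad L^{\pm1}\in C_b^\infty(\mathbb R^d\times[0,\varepsilon_0]),\qquad L|_{\varepsilon=0}=1.\tag{8}$$

**The flow.** Choose $\kappa\in C_c^\infty(\mathbb R^d)$ with integral one. For $s\ge0$ define

$$B^s(r)=\int B(r+sy)\kappa(y)\,dy,\qquad \alpha^s_l(r)=\int\sum_jy_jB_{jl}(r+sy)\kappa(y)\,dy .$$

Since $B$ is closed, Cartan's formula gives $\partial_sB^s=d\alpha^s$. The derivatives of order $n$ of $B^s$ and $\alpha^s$ are $O((1+s)^{-n})$: differentiate $B$ when $s\le1$, and move the derivatives to the kernel when $s\ge1$. Hence $v^s=-(1+\varepsilon B^s\omega)^{-1}\alpha^s$ satisfies

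$$|\partial_\varepsilon^lD^nv^s|\le c_{l,n}(1+s)^{-n}.\tag{9}$$

Solve

$$\partial_sa^s=v^s\circ\psi^s,\qquad \psi^s=\mathrm{id}-\varepsilon\omega a^s,\qquad a^0=0 .$$

The solution exists for all $s\ge0$ by (9). Regarding $a^s$ and $v^s$ as one-forms, we have

$$\partial_s\Big(da^s-\frac\varepsilon2\sum_{j,l}\omega_{jl}\,da^s_j\wedge da^s_l+(\psi^s)^*B^s\Big)=(\psi^s)^*d\big(v^s+\alpha^s+\varepsilon B^s\omega v^s\big)=0 .$$

So the expression in the large brackets equals $B$. With $M^s=M[\varepsilon Da^s]$, this reads

$$M^s(r)^*\sigma_{\varepsilon B^s(\psi^s(r))}=\sigma_{\varepsilon B(r)}.\tag{10}$$

Moreover,

$$\partial_sM^s=(G^s\circ\psi^s)M^s,\qquad G^s=\varepsilon\begin{pmatrix}0&Dv^s\\0&-\omega Dv^s\end{pmatrix}.$$

Choose $\varepsilon_0$ so small that $|G^s|\le\delta/(1+s)$ with $\delta=1/16$. The propagator of this linear equation from $t$ to $s\ge t$, and its inverse, are then bounded by $((1+s)/(1+t))^\delta$.

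**Estimates.** Here $\partial^\nu$ denotes derivatives in $(r,\varepsilon)$.

First, $\partial^\nu\psi^s=O(1+s)$ for $|\nu|\ge1$. Indeed, $\partial^\nu\psi^s$ solves a linear equation whose coefficient has norm at most $\delta/(1+s)$. By (9) and induction on $|\nu|$, its source is $O(1)$. Duhamel's formula gives the bound.

It follows that all $(r,\varepsilon)$-derivatives of $(D^nG^s)\circ\psi^s$ are $O((1+s)^{-1-n})$. A second induction with Duhamel's formula gives

$$|\partial^\nu(M^s)^{\pm1}|\le c_\nu(1+s)^\delta\log^{|\nu|}(2+s).$$

Put $N^s(r,w)=M^s(r)^{-1}M^s(r+w)$. Then

$$\partial_sN^s=M^s(r)^{-1}\big[G^s(\psi^s(r+w))-G^s(\psi^s(r))\big]M^s(r+w).$$

The bracket can be estimated term by term. It can also be written as $\int_0^1\big((DG^s\circ\psi^s)D\psi^s\big)(r+tw)\,w\,dt$, where $D\psi^s$ is a block of $M^s$. The two estimates together give

$$|\partial^\nu_{r,w,\varepsilon}\partial_sN^s|\le c_\nu(1+s)^{-1+4\delta}\min\Big(1,\frac{\langle w\rangle}{1+s}\Big).$$

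The integral of the right side over $s\ge0$ is $O(\langle w\rangle^{1/4})$.

**The limit.** Hence $N^s$ converges locally in $C^\infty$ to a function $N$ satisfying (4). The identities $N(r,0)=1$ and $N(r,w)N(r+w,w')=N(r,w+w')$ pass to the limit. So $N$ takes values in $\mathcal G$. Also $N=1$ at $\varepsilon=0$.

Set $M(r)=L(0)N(0,r)=M[C(r)]$. Then $M(r)^{-1}M(r+w)=N(r,w)$.

The rows of the right block column of $M^s$ are closed one-forms. This property survives left multiplication by constant matrices and passage to the limit. So the rows of $C$ are closed. As $C$ is smooth and vanishes at $\varepsilon=0$, we get $C=\varepsilon Da$ with $a$ smooth up to $\varepsilon=0$.

Finally, (10) at $0$ and at $r$ gives

$$N^s(0,r)^*\sigma_{\varepsilon B(0)}=M^s(r)^*\sigma_{\varepsilon B^s(\psi^s(0))}=\sigma_{\varepsilon B(r)}+O\big(|r|(1+s)^{-1+3\delta}\big).$$

Let $s\to\infty$ and use (8). This yields (7), and hence (3), at $\varepsilon=0$ by continuity. ∎

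## 4. Local translations on the two spaces

Fix an admissible $a$, and decrease $\varepsilon_0$ if necessary so that (8) holds.

For $\mathcal E\in\{\mathcal H,\mathcal K\}$ and $n\in\mathbb Z$, let $\mathcal E^n$ be the space of sections of Sobolev class $n$ in $k$. Thus $\mathcal H^n=\langle x\rangle^{-n}L^2$. For $n\ge0$, the space $\mathcal K^n$ is normed by $\sum_{|\nu|\le n}\|\hat X^\nu u\|$, and $\mathcal K^{-n}$ is its dual. On both spaces write $\tau_\beta=e^{-i\beta\cdot k}$.

The key point of the next lemma is that the phase in (11) is the same on both spaces.

**Lemma 5.** *On each of $\mathcal H$ and $\mathcal K$ there are unitaries $T_\gamma$ (for $\gamma\in\Gamma$, $\varepsilon>0$) and $C_\beta(r,\varepsilon)$ (for $\beta\in\Gamma$, $r\in\mathbb R^d$, $\varepsilon\in[0,\varepsilon_0]$) such that*

$$T_\gamma^*T_{\gamma+\beta}=e^{-i\int_\gamma^{\gamma+\beta}A^\varepsilon}\,C_\beta(\varepsilon\gamma,\varepsilon),\qquad C_\beta(r,0)=\tau_\beta.\tag{11}$$

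*The family $C_\beta$ is smooth in $(r,\varepsilon)$ on $\bigcap_n\mathcal E^n$. For every $\nu$ and $n\ge0$ there is $n'$ such that, uniformly in $(r,\varepsilon)$,*

$$\|\partial^\nu C_\beta\|_{n'\to n}\le c\langle\beta\rangle^{n'},\qquad\|\partial^\nu C_\beta\|_{n'\to-n'}\le c\langle\beta\rangle^{-n}.\tag{12}$$

**Proof for $\mathcal H$.** Put $T_\gamma=\exp\big(i\int_\gamma^xA^\varepsilon\big)\tau_\gamma$. By Stokes' theorem, (11) holds with

$$C_\beta=e^{i\varepsilon\Theta(\beta,x)}\tau_\beta,\qquad\Theta(u,v)=\iint_{s,t\ge0,\ s+t\le1}u\cdot B\big(r+\varepsilon(su+tv)\big)v\,ds\,dt .$$

The operator $\partial^\nu C_\beta$ is $\tau_\beta$ followed by multiplication by a function of size $O((\langle\beta\rangle\langle x\rangle)^{2|\nu|})$. Peetre's inequality gives (12).

**Proof for $\mathcal K$.** We use the metaplectic representation [Fo]. To a $\sigma$-symplectic matrix $S$ it assigns a unitary $\mu$, defined up to sign, which preserves $\mathcal S$ and satisfies $\mu^*\hat z\mu=S\hat z$ and $\mu W(z)\mu^*=W(Sz)$. Its generators are quadratic polynomials in $\hat z$.

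*Construction.* By (7) and (8), $S(r)=M(r)L(r)^{-1}\in\mathcal G$ is symplectic. Let $\mu(r)$ be its lift, continuous in $(r,\varepsilon)$ and equal to $1$ at $\varepsilon=0$. Since $S(r)$ fixes $(\gamma^*,0)$, the operator $\mu(r)$ commutes with $Z$.

Define

$$z(y)=\big(a(\varepsilon y),\ y-\omega a(\varepsilon y)\big).$$

For $\gamma\in\Gamma$ we have $\sigma((\gamma^*,0),z(\gamma))=\gamma^*\cdot\gamma\in2\pi\mathbb Z$. So $W(z(\gamma))$ also commutes with $Z$.

By (7), $z^*\sigma=dA^\varepsilon$. Hence there is a real function $\Sigma$ on $\mathbb R^d$ with $d\Sigma=\frac12\sigma(z,dz)-A^\varepsilon$. Set

$$T_\gamma=e^{i\Sigma(\gamma)}W(z(\gamma))\,\mu(\varepsilon\gamma).$$

This descends to a unitary on $\mathcal K$.

For arbitrary $(r,\varepsilon)$ define

$$\zeta(y)=L(r)\int_0^1N(r,t\varepsilon y)\binom0y\,dt .$$

When $r=\varepsilon\gamma$, we have

$$z(\gamma+y)=z(\gamma)+S(r)\zeta(y).\tag{13}$$

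Since $S(r)$ is symplectic, integration of $d\Sigma$ gives

$$\Sigma(\gamma+\beta)-\Sigma(\gamma)-\tfrac12\sigma\big(z(\gamma),z(\gamma+\beta)\big)=\vartheta-\int_\gamma^{\gamma+\beta}A^\varepsilon,$$

where $\vartheta=\frac12\int_0^1\sigma\big(\zeta(t\beta),\partial_t\zeta(t\beta)\big)dt$. By (1), the first identity in (11) therefore holds with

$$C_\beta=e^{i\vartheta}W(\zeta(\beta))\,\mu(r)^*\mu(r+\varepsilon\beta).$$

At $\varepsilon=0$ we have $\zeta(y)=(0,y)$ and $\vartheta=0$, so $C_\beta=W(0,\beta)=\tau_\beta$.

*Estimates.* The metaplectic factor of $C_\beta$ lies over

$$S'=L(r)N(r,\varepsilon\beta)L(r+\varepsilon\beta)^{-1}.$$

By (4), $|S'^{\pm1}|\le c\langle\beta\rangle^{1/4}$. All $(r,\varepsilon)$-derivatives of $S'$, $\zeta(\beta)$ and $\vartheta$ are polynomially bounded in $\beta$, uniformly in $(r,\varepsilon)$.

Let $Y(y)$ be the second component of $\zeta(y)$. Its derivative is the lower right block of $L(r)N(r,\varepsilon y)$, whose inverse is $O(\langle y\rangle^{1/4})$. By (5), $Y$ is a diffeomorphism and $\langle Y(\beta)\rangle\ge c\langle\beta\rangle^{3/4}$ with $c>0$.

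Since $S'$ is block triangular,

$$\hat XC_\beta=C_\beta\big(S'_{22}\hat X+Y(\beta)\big).$$

Iterating this identity gives $\|C_\beta\|_{n\to n}\le c\langle\beta\rangle^{2n}$. Solving it for $Y(\beta)C_\beta$ gives

$$\langle Y(\beta)\rangle\,\|C_\beta\|_{n+1\to-n-1}\le c\langle\beta\rangle^{1/4}\|C_\beta\|_{n\to-n}.$$

Hence $\|C_\beta\|_{n\to-n}\le c\langle\beta\rangle^{-n/2}$. This proves (12) for $\nu=0$.

For a first derivative $\partial$, the operator $C_\beta^*\partial C_\beta$ is a polynomial of degree at most two in $\hat z$. Its coefficients are polynomials in $\partial\vartheta,\zeta,\partial\zeta,S'^{\pm1},\partial S'$.

Because $\mathcal G$ preserves $q+\omega p$, we have $W(p,0)C_\beta W(p,0)^*=e^{ip\cdot\beta}C_\beta$ on $\mathcal S$ for every $p\in\mathbb R^d$. So $C_\beta^*\partial C_\beta$ commutes with all $W(p,0)$, and is a polynomial in $\hat X$ alone.

Inductively, $\partial^\nu C_\beta=C_\beta\,\mathsf p_\nu(\hat X)$, where $\mathsf p_\nu$ has degree at most $2|\nu|$ and coefficients polynomially bounded in $\beta$. This gives (12) for all $\nu$. ∎

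## 5. A common calculus

Let $\mathcal E,\mathcal F\in\{\mathcal H,\mathcal K\}$. An *amplitude* from $\mathcal E$ to $\mathcal F$ is a function

$$F\in\bigcap_nC_b^\infty\big(\mathbb R^d\times[0,\varepsilon_0];\ \mathcal L(\mathcal E^{-n},\mathcal F^n)\big).$$

Its operator and its principal part are

$$[F]=\sum_{\gamma\in\Gamma}T_\gamma F(\varepsilon\gamma,\varepsilon)T_\gamma^*,\qquad(\operatorname{pr}F)(r)=\sum_{\beta\in\Gamma}\tau_\beta F(r,0)\tau_\beta^* .$$

A *multiplier* is a family $\phi(k,r)$ of maps between the fibres over $k\in\mathbb T^*$ that is norm-smooth and bounded with all derivatives. A multiplier into $\mathcal H$ is *regular* if this holds with values in $\mathcal D_{\rm f}$.

The operator $F(r,0)$ has a smooth kernel in $(k,k')$. By Poisson summation, $\operatorname{pr}F$ is the multiplier given by $|\mathbb T^*|$ times the diagonal of this kernel.

**Lemma 6.** *The following statements hold, and all operations in them are continuous in the natural Fréchet topologies.*

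*(a) The sum $[F]$ converges strongly, with norm bounded uniformly in $\varepsilon$ by a seminorm of $F$. Also $[F]^*=[F^*]$.*

*(b) $[F][G]=[F\sharp G]$ for an amplitude $F\sharp G$ with $\operatorname{pr}(F\sharp G)=\operatorname{pr}F\operatorname{pr}G$.*

*(c) For $f\in\mathrm{Sym}$, $Q(f)=[F_f]$ with $\operatorname{pr}F_f=f$. On both spaces the identity is $[I]$ for an amplitude $I$ with $\operatorname{pr}I=1$.*

*(d) If $\operatorname{pr}F=0$, then $[F]=\varepsilon[F']$ for an amplitude $F'$.*

*(e) For a multiplier $\phi$, the amplitude $\phi I$ has principal part $\phi$. Write $\mathcal J(\phi)=[\phi I]$. If $\phi$ is regular, then $\mathcal J(\phi)$ maps into the domain of $H^\varepsilon$, and $H^\varepsilon\mathcal J(\phi)=[F']$ with $\operatorname{pr}F'=(H_0(k)+\Phi(r))\phi$.*

**Proof.** (a) Let $O_\gamma$ denote the summands. By (11) and (12), both $\|O_\gamma^*O_{\gamma+\beta}\|$ and $\|O_\gamma O_{\gamma+\beta}^*\|$ decay faster than any power of $|\beta|$, uniformly in $\gamma$ and $\varepsilon$. Apply the Cotlar–Stein lemma.

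(b) Multiply the term $\gamma+\beta$ of $[F]$ by the term $\gamma$ of $[G]$. Apply (11) once in the target space and once in the intermediate space. The two phases cancel, leaving

$$(F\sharp G)(r,\varepsilon)=\sum_\beta C_\beta(r,\varepsilon)\,F(r+\varepsilon\beta,\varepsilon)\,C_\beta(r,\varepsilon)^*\,G(r,\varepsilon).$$

Fix a number of derivatives and a target Sobolev index. The first two factors cost a fixed power of $\langle\beta\rangle$, by the first bound in (12). The third factor stands between two smoothing operators, so by the second bound it gains any power. Hence $F\sharp G$ is an amplitude. At $\varepsilon=0$,

$$(F\sharp G)(r,0)=(\operatorname{pr}F)(r)\,G(r,0).\tag{14}$$

Multipliers commute with $\tau_\beta$, so the formula for the principal part follows.

(c) Choose a real $\chi\in C_c^\infty$ with $\sum_\gamma\chi(x-\gamma)=1$. On $\mathcal H$ take $I=\chi(x)$.

On $\mathcal K$, the symbol in (6) takes the value $f(K,\varepsilon x)$ at the point $(K,0)+z(x)$. Split it using the partition $\chi(x-\gamma)$. We have $T_\gamma^*\hat zT_\gamma=z(\gamma)+S(\varepsilon\gamma)\hat z$. By (13) and the affine covariance of Weyl quantization, the piece with index $\gamma$ quantizes to $T_\gamma\operatorname{Op}(g_{\varepsilon\gamma,\varepsilon})T_\gamma^*$, where

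$$g_{r,\varepsilon}\big((K,0)+\zeta(y)\big)=\chi(y)f(K,r+\varepsilon y).$$

This formula defines $g_{r,\varepsilon}$ for all $(r,\varepsilon)$, because $Y$ is a diffeomorphism.

On $\operatorname{supp}\chi$, the function $\zeta$, its derivatives and $(DY)^{-1}$ are bounded uniformly in $(r,\varepsilon)$. So $g_{r,\varepsilon}$ is $C_b^\infty$ in all variables, with $X$ in a fixed compact set. By the kernel formula, $F_f=\operatorname{Op}(g_{r,\varepsilon})$ has a smooth kernel on $\Xi$, with uniform bounds on all derivatives. It is therefore an amplitude, and $Q(f)=[F_f]$.

Finally, $g_{r,0}=\chi(X)f(k,r)$, and conjugation by $\tau_\beta$ translates $X$ by $\beta$. Thus $\operatorname{pr}F_f=f$. Take $I=F_1$.

(d) We have $[F]=[F][I]=[F\sharp I]$. By (14), $F\sharp I$ vanishes at $\varepsilon=0$. Divide it by $\varepsilon$.

(e) Multipliers are bounded on all the Sobolev spaces and commute with $\tau_\beta$. This proves the first claim.

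On $\mathcal H$ we have $T_\gamma^*H^\varepsilon T_\gamma=H(\varepsilon\gamma,\varepsilon)$, where

$$H(r,\varepsilon)=\tfrac12(-i\nabla-A_0-\mathsf A)^2+V+\Phi(r+\varepsilon x),\qquad\mathsf A_l=\varepsilon\int_0^1t\sum_jx_jB_{jl}(r+t\varepsilon x)\,dt .$$

If $\phi$ is regular, then $(-i\nabla-A_0)^\nu\phi I$ for $|\nu|\le2$, and $V\phi I$, are amplitudes. All derivatives of $\mathsf A$ and $\Phi(r+\varepsilon x)$ grow at most polynomially in $x$, uniformly in $(r,\varepsilon)$. So $F'=H(r,\varepsilon)\phi I$ is an amplitude with the stated principal part.

By essential self-adjointness, the domain of $H^\varepsilon$ is the maximal one. Each summand of $\mathcal J(\phi)$ therefore maps into it. Since $H^\varepsilon$ is closed, (a) gives $H^\varepsilon\mathcal J(\phi)=[F']$. ∎

## 6. Proofs of Theorems 2 and 3

**Part (i).** We construct regular multipliers $\phi_n$ from $\mathcal K$ to $\mathcal H$, and symbols $h_n$. Put $J_n=\sum_{l<n}\varepsilon^l\mathcal J(\phi_l)$ and $h^{(n)}=\sum_{l<n}\varepsilon^lh_l$. We require

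$$J_n^*J_n-1=\varepsilon^n[R],\qquad H^\varepsilon J_n-J_nQ(h^{(n)})=\varepsilon^n[R']\tag{15}$$

for some amplitudes $R,R'$.

For $n=1$, this follows from Lemma 6, because $\phi_0^*\phi_0=1$ and $(H_0+\Phi)\phi_0=\phi_0h_0$.

Assume (15). We may take $R=R^*$. Add $\varepsilon^n\mathcal J(\phi_n)$ to $J_n$ and $\varepsilon^nh_n$ to $h^{(n)}$. By Lemma 6, we obtain (15) for $n+1$ provided that

$$\phi_0^*\phi_n+\phi_n^*\phi_0=-\operatorname{pr}R,\qquad H_0\phi_n-\phi_nE-\phi_0h_n=-\operatorname{pr}R' .$$

These equations are solved by

$$\phi_n=-\tfrac12\phi_0\operatorname{pr}R-\frac1{2\pi i}\oint(H_0-\lambda)^{-1}(1-P)(\operatorname{pr}R')(\lambda-E)^{-1}d\lambda,$$
$$h_n=\phi_0^*\big(\operatorname{pr}R'+H_0\phi_n-\phi_nE\big).$$

The contour encloses the eigenvalues of $E(k)$ and no other eigenvalue of $H_0(k)$. It can be chosen locally constant in $k$. So $\phi_n$ is regular and $h_n\in\mathrm{Sym}$.

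By Borel's lemma, choose asymptotic sums $\phi\sim\sum\varepsilon^n\phi_n$ and $h\sim\sum\varepsilon^nh_n$. By the continuity statement in Lemma 6, $\tilde J=\mathcal J(\phi)$ satisfies

$$\tilde J^*\tilde J=1+O(\varepsilon^\infty),\qquad H^\varepsilon\tilde J-\tilde JQ(h)=O(\varepsilon^\infty).$$

Then $J=\tilde J(\tilde J^*\tilde J)^{-1/2}$ is an isometry and satisfies the same intertwining estimate.

We have $Q(h)=J^*H^\varepsilon J+O(\varepsilon^\infty)$ and $Q(h)^*=Q(h^*)$. So we may replace $h$ by $(h+h^*)/2$. The intertwining estimate gives $(1-\Pi)H^\varepsilon\Pi=O(\varepsilon^\infty)$, and hence the commutator bound. Duhamel's formula gives the bound for the dynamics.

**Part (ii).** With $r=\varepsilon\gamma$, Stokes' theorem gives

$$T_\gamma^*g(\varepsilon x)D_\beta T_\gamma=g(r+\varepsilon x)\,e^{i\varepsilon\Theta(x-\beta,x)}\tau_\beta .$$

So $g(\varepsilon x)D_\beta\mathcal J(\phi_0)$ has an amplitude with principal part $g(r)e^{-i\beta\cdot k}\phi_0$. The same is true of $\mathcal J(\phi_0)Q(g(r)e^{-i\beta\cdot k})$. Apply Lemma 6(d) and $J=\mathcal J(\phi_0)+O(\varepsilon)$.

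**Part (iii).** Put $\delta=d_g/2-\|\Phi\|_\infty>0$, and let $\ell$ be the length of $\Delta$. For real $\lambda$ within $\delta/2$ of $\Delta$,

$$g_\lambda=\big(H_0(k)+\ell P(k)+\Phi(r)-\lambda\big)^{-1}$$

is a bounded family of regular multipliers. Since $\Pi=\mathcal J(\phi_0)\mathcal J(\phi_0)^*+O(\varepsilon)$, Lemma 6 gives

$$(H^\varepsilon+\ell\Pi-\lambda)\mathcal J(g_\lambda)=1+O(\varepsilon).$$

The self-adjoint operator $H^\varepsilon+\ell\Pi-\lambda$ is thus surjective, and hence invertible.

Similarly, $(Q(h)-\lambda)Q((h_0-\lambda)^{-1})=1+O(\varepsilon)$ whenever $\lambda$ is at distance at least $\delta/2$ from all eigenvalues of $h_0$.

Let $H_{\rm d}=H^\varepsilon+O(\varepsilon^\infty)$ be the block-diagonal part of $H^\varepsilon$ with respect to $\Pi$. By the last two paragraphs, its spectrum on $\operatorname{Ran}\Pi$ lies inside $\Delta$, and its spectrum on the complement lies outside $\Delta$. Both stay at distance at least $\delta/3$ from the endpoints.

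The Riesz formula now gives $\Pi':=1_\Delta(H^\varepsilon)=\Pi+O(\varepsilon^\infty)$. Replace $J$ by $\Pi'J(J^*\Pi'J)^{-1/2}$. This is an isometry onto $\operatorname{Ran}\Pi'$ and differs from $J$ by $O(\varepsilon^\infty)$. Part (i) is preserved because $\Pi'$ commutes with $H^\varepsilon$.

**Part (iv).** Here $B$ and $L$ are constant in $r$, and $N=1$. So $C_\beta$, $I$ and $H(r,\varepsilon)$ do not depend on $r$. Every step of the recursion preserves this property. ∎

**Proof of Theorem 3.** Repeat §§4–5 with $A(\varepsilon x)$ and $a(\varepsilon x)$ replaced by $\varepsilon A(x)$ and $\varepsilon a(x)$. Replace the arguments $\varepsilon\gamma$ and $r+\varepsilon(\cdot)$ by $\gamma$ and $r+(\cdot)$.

The proof of Lemma 5 is unchanged. It uses (4), (7), (8), and the fact that $N=L=1$ at $\varepsilon=0$. The boundedness and composition statements of Lemma 6 are also unchanged.

Formula (14), and with it the statements about principal parts, remains valid for amplitudes whose value at $\varepsilon=0$ does not depend on $r$. This class is closed under $\sharp$ and adjoints. It contains $I$, $F_f$, $\phi I$ and $H(r,\varepsilon)\phi I$ whenever $f$ and $\phi$ are independent of $r$.

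So (15) holds for $n=1$, and $J=J_1(J_1^*J_1)^{-1/2}$ has the required property. The proof of (iii) applies with $O(\varepsilon)$ in place of $O(\varepsilon^\infty)$. ∎

## 7. Proof of Theorem 4

The idea is that the uncorrected operator has one Landau level too many, and that a subprincipal symbol cannot remove it.

### Step 1. The band

Let $G_1=x_1-\frac i{2\pi}\partial_2$ and $G_2=\frac i{2\pi}\partial_1$ be the guiding-centre operators. They satisfy $[G_1,G_2]=-i/2\pi$. Take $\tau_{e_1}=e^{2\pi iG_2}$ and $\tau_{e_2}=e^{-2\pi iG_1}$.

At $\eta=0$ the lowest Landau level is a simple flat band of energy $\pi$, and

$$Px_jP=G_jP,\qquad Pe^{2\pi ix_j}P=e^{-\pi/2}e^{2\pi iG_j}P .$$

Since $[Px_1P,Px_2P]=-P[\partial_1P,\partial_2P]$, the first identity gives $\omega_{12}=-1/2\pi$. For small $\eta$ the band stays simple and strictly isolated, with the same Chern number. The second identity and analytic perturbation theory give

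$$E(k)=\pi+\eta e^{-\pi/2}(\cos k_1+\cos k_2)+O(\eta^2)\quad\text{in }C^2 .$$

So $E$ is a Morse function with one minimum, one maximum and two saddles. The magnetic rotation by $\pi/2$ commutes with $H_0$ and rotates $(G_1,G_2)$. Hence $E(k_1,k_2)=E(-k_2,k_1)$, and the two saddles have the same energy $\lambda_*$.

The sets $\{E<\lambda_*\}$ and $\{E>\lambda_*\}$ are open discs in $\mathbb T^*$, and their union has full measure. Lift them to wells $\Omega_-,\Omega_+\subset\mathbb R^2$.

### Step 2. One-well operators

Fix $\lambda_0<\lambda_1<\lambda_2<\lambda_*$ and $0\le f\in C_c^\infty((-\infty,\lambda_0))$. Choose $E_-\in C_b^\infty(\mathbb R^2)$ equal to $E$ on $\Omega_-\cap\{E\le\lambda_2\}$ and at least $\lambda_2$ elsewhere. Choose a real $\chi\in C_c^\infty(\Omega_-\cap\{E<\lambda_2\})$ equal to $1$ near $\Omega_-\cap\{E\le\lambda_1\}$.

Let $p^w$ denote Weyl quantization on $L^2(\mathbb R)$ with $[\hat K_1,\hat K_2]=-i\hbar$. For real $p\in C_b^\infty(\mathbb R^2)$ put $\mathsf P_\hbar(p)=(E_-+\hbar p)^w$. Besides the standard semiclassical calculus [DS], we use two classical facts.

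**(F1)** For small $\hbar$, the spectrum of $\mathsf P_\hbar(p)$ below $\lambda_1$ consists of $O(1/\hbar)$ simple eigenvalues at mutual distance at least $c\hbar$, with $c>0$. This follows from the Bohr–Sommerfeld rule for a single well whose only critical point is a non-degenerate minimum [HR, VN].

**(F2)** The trace expansion of the functional calculus [DS, Chapters 8–9] gives

$$\operatorname{tr}f(\mathsf P_\hbar(p))=\frac1{2\pi\hbar}\int_{\Omega_-}\big(f(E)+\hbar f'(E)p\big)\,dK+O(\hbar).$$

### Step 3. The spectrum of $H^\varepsilon$

Apply Theorem 2 with $a=A$. Then $\psi(r)=(r_1,(1-\varepsilon/2\pi)r_2)$, and the $h_n$ are periodic functions of $k$ alone. Formula (6) substitutes $K=(k_1-\hbar X_2,k_2)$, where from now on

$$\frac1\hbar=\frac1\varepsilon-\frac1{2\pi}.\tag{16}$$

Put $\mathsf p=E+\hbar h_1$. Expanding $\mathsf p$ in a Fourier series shows that $Q(\mathsf p)$ and $\mathsf p^w$ represent the same element of a rotation $C^*$-algebra. The representation on $L^2(\mathbb R)$ is faithful, so $\operatorname{spec}Q(\mathsf p)\subset\operatorname{spec}\mathsf p^w$. By Theorem 2, $\operatorname{spec}H^\varepsilon\cap\Delta$ lies within $O(\varepsilon^2)$ of $\operatorname{spec}\mathsf p^w$.

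Next we localize to one well, as in the analysis of Harper's equation [HS]. Let $\lambda\le\lambda_1$ belong to $\operatorname{spec}\mathsf p^w$, and take a unit vector $u$ with $\|(\mathsf p^w-\lambda)u\|\le\hbar^3$. Let $\vec\chi$ be the $\ell^2(\Gamma^*)$-valued symbol formed by the translates of $\chi$. Let $\mathsf P$ be the direct sum of the corresponding translates of $\mathsf P_\hbar(h_1)$, which are all unitarily equivalent.

The symbols of $\mathsf P\vec\chi^{\,w}-\vec\chi^{\,w}\mathsf p^w$ and of $1-(\vec\chi^{\,w})^*\vec\chi^{\,w}$ are $O(\hbar^\infty)$ on a fixed neighbourhood of $\{E\le\lambda_1\}$. Away from that set, $\mathsf p-\lambda$ is uniformly elliptic. So both operators send $u$ to a vector of norm $O(\hbar^3)$. Thus $\vec\chi^{\,w}u$ is an $O(\hbar^3)$ quasimode of $\mathsf P$ with norm $1+o(1)$. We conclude that

$$\operatorname{spec}H^\varepsilon\cap\Delta\cap(-\infty,\lambda_0]\ \subset\ \operatorname{spec}\mathsf P_\hbar(h_1)+O(\varepsilon^2).\tag{17}$$

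### Step 4. The spectrum of $\mathsf H$

Introduce the linear coordinates

$$K=(k_1-\varepsilon X_2,\ k_2),\qquad\xi=\big(\varepsilon X_1-(1-\varepsilon\omega_{12})k_2,\ k_1\big).$$

Their quantizations satisfy $[\hat K_1,\hat K_2]=-i\varepsilon$, $[\hat\xi_1,\hat\xi_2]=i\varepsilon$ and $[\hat K_j,\hat\xi_l]=0$. They give a metaplectic identification $L^2(\mathbb R^2)=L^2(\mathbb R)\otimes L^2(\mathbb R)$. Put

$$g_\xi(K)=g\big((\xi_2,K_2),\ (\xi_1+K_2,\ \xi_2-K_1)\big).$$

Fix $\xi^0\in\mathbb R^2$. Let $u$ be a normalized eigenfunction of $\mathsf P_\varepsilon(g_{\xi^0})$ with eigenvalue $\lambda\le\lambda_1$. Note that the semiclassical parameter is now $\varepsilon$. By ellipticity, $\chi^wu=u+O(\varepsilon^\infty)$. Let $\varphi$ be the Gaussian coherent state at $\xi^0$, and set $v=\chi^wu\otimes\varphi$.

The function $g(k,\varepsilon X)-g_{\xi^0}(K)$ is a combination of $\xi_1-\xi_1^0$, $\xi_2-\xi_2^0$ and $\varepsilon K_2$, with coefficients bounded in $C_b^\infty$ as functions of $(K,\xi)$. Since $\|(\hat\xi-\xi^0)\varphi\|=O(\varepsilon^{1/2})$, we get

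$$\|(\mathsf H-\lambda)v\|_{L^2(\mathbb R^2)}=O(\varepsilon^{3/2}).$$

Every fixed polynomial in $\hat K,\hat\xi$ applied to $v$ has norm $O(1)$. As $k=(\xi_2,K_2)$, it follows that $\|\langle k\rangle^{12}(\mathsf H-\lambda)v\|=O(1)$. The Cauchy–Schwarz and Hölder inequalities now give

$$\|(\mathsf H-\lambda)\operatorname{Per}v\|_{\mathcal K}\le c\,\|\langle k\rangle^2(\mathsf H-\lambda)v\|=O(\varepsilon^{5/4}).$$

The operator $Z_{\gamma^*}$ shifts $\xi$ by $(-(1-\varepsilon\omega_{12})\gamma_2^*,\gamma_1^*)$. So $|\langle v,Z_{\gamma^*}v\rangle|\le2e^{-c|\gamma^*|^2/\varepsilon}$, and (2) gives $\|\operatorname{Per}v\|=1+o(1)$. Hence, for every fixed $\xi$,

$$\operatorname{spec}\mathsf P_\varepsilon(g_\xi)\cap(-\infty,\lambda_1]\ \subset\ \operatorname{spec}\mathsf H+O(\varepsilon^{5/4}).\tag{18}$$

### Step 5. Counting

Suppose that $\operatorname{spec}\mathsf H$ lies within $o(\varepsilon)$ of $\operatorname{spec}H^\varepsilon$. The eigenvalues of $\mathsf P_\varepsilon(g_\xi)$ are at least $E_{\min}-O(\varepsilon)$, so those in $\operatorname{supp}f$ lie well inside $\Delta$. By (17) and (18), each of them is within $o(\varepsilon)$ of an eigenvalue of $\mathsf P_\hbar(h_1)$, uniformly.

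By (F1), this assignment is injective and involves $O(1/\varepsilon)$ eigenvalues. Since $f$ is non-negative and Lipschitz,

$$\operatorname{tr}f(\mathsf P_\varepsilon(g_\xi))\le\operatorname{tr}f(\mathsf P_\hbar(h_1))+o(1).$$

Insert (F2) and (16), and let $\varepsilon\to0$. We obtain

$$\frac1{2\pi}\int_{\Omega_-}f(E)\,dK\le\int_{\Omega_-}f'(E)(h_1-g_\xi)\,dK\qquad\text{for all }\xi .$$

Applying the same argument to the negatives of all operators gives this inequality on $\Omega_+$, for $f$ supported above $\lambda_*$.

Average over $\xi\in[-n,n]^2$. By the Arzelà–Ascoli theorem, a subsequence of the averages of $g_\xi$ converges locally in $C^\infty$ to a function $\bar g$. This function is periodic, because

$$g_\xi(K+\gamma^*)=g_{\xi+(\gamma_2^*,-\gamma_1^*)}(K).$$

Put $b=h_1-\bar g\in C^\infty(\mathbb T^*)$ and add the inequalities for the two wells. For every smooth $f\ge0$ that vanishes near $\lambda_*$, we get

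$$\frac1{2\pi}\int_{\mathbb T^*}f(E)\,dK\le\int_{\mathbb T^*}f'(E)\,b\,dK.\tag{19}$$

Take $f(\lambda)=1-\kappa((\lambda-\lambda_*)/\delta)$, where $\kappa\in C_c^\infty(\mathbb R;[0,1])$ is even and equals $1$ near $0$. As $\delta\to0$, the left side of (19) tends to $2\pi$.

We show that the right side tends to $0$. By a partition of unity it suffices to treat $b$ supported near one point of $\{E=\lambda_*\}$.

- Near a regular point, use $E$ as a coordinate and integrate $f'(E)=\partial_E(f(E)-1)$ by parts. The result tends to $0$ by dominated convergence.
- Near a saddle, use Morse coordinates with $E-\lambda_*=st$, and absorb the Jacobian into $b$. The function $f'(E)$ is odd in $s$. So $b$ may be replaced by its odd part in $s$, which has the form $s\tilde b$ with $\tilde b\in C_c^\infty$. Now $sf'(E)=\partial_t(f(E)-1)$, and integration by parts again gives the limit $0$.

Thus (19) yields $2\pi\le0$, a contradiction. ∎
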